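\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the length formula for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear algebraic group over an algebraically closed field. The length of $G$ is the largest number of steps in a chain of closed connected subgroups. By a theorem of Burness, Liebeck and Shalev, it is the sum of the dimension of a Borel subgroup and the semisimple rank. We give a short proof, valid in every characteristic, by observing that this sum drops whenever we pass to a proper connected subgroup. The argument needs neither a reduction to simple groups nor the Borel--Tits theorem. We also recover the fact that a longest chain in a simple group passes through a maximal parabolic subgroup.
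\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a finite group $G$, the \emph{length} $l(G)$ is the number of steps in a longest chain of subgroups. It was computed for the symmetric groups by Cameron, Solomon and Turull \cite{CST}. For a quasisimple group of Lie type over a sufficiently large field of given characteristic, Solomon and Turull \cite[Theorem A*]{ST} proved that $l(G) = l(B)+r$, where $B$ is a Borel subgroup and $r$ is the twisted Lie rank.

Burness, Liebeck and Shalev \cite{BLS} introduced the corresponding invariant for algebraic groups. Throughout, $G$ is a connected linear algebraic group over an algebraically closed field $K$ of arbitrary characteristic, and all subgroups are closed. A chain of connected subgroups
\begin{equation}\label{e:chain}
G = G_0 > G_1 > \cdots > G_t = 1
\end{equation}
has length $t$, and it is \emph{unrefinable} if no further connected subgroup can be inserted. The \emph{length} $l(G)$ is the largest length of an unrefinable chain. Since $t \leqs \dim G$, and a longest chain is automatically unrefinable, $l(G)$ is simply the largest $t$ that occurs in \eqref{e:chain}.

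The purpose of this note is to give a simpler proof of the following result, which is \cite[Theorem 1]{BLS}.

\begin{theorem}\label{t:main}
Set $\bar G = G/R_u(G)$. If $\bar B$ is a Borel subgroup of $\bar G$ and $r$ is the semisimple rank of $\bar G$, then
\[
l(G) = \dim R_u(G) + \dim \bar B + r.
\]
\end{theorem}

The proof in \cite{BLS} is by induction on dimension. It first reduces to simple groups, using the additivity of length and a lemma on maximal subgroups of soluble groups; the latter depends on Frattini subgroups of unipotent groups and the linearity of torus actions. It then applies the Borel--Tits theorem \cite{BT} to see that a maximal connected subgroup is parabolic or reductive, and it handles the reductive case with an estimate for the dimension of a Borel subgroup. Later work on real algebraic groups \cite{Se} and associative algebras \cite{SS} also proceeds by induction through maximal subgroups or subalgebras, and \cite{Se} takes Theorem \ref{t:main} as an input.

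We need none of these steps. The right-hand side of the formula can be written as
\[
\dim B + \rank G',
\]
where $B$ is a Borel subgroup of $G$ itself and $G'$ is the derived subgroup. In this form it is plain that neither summand can increase on passing to a proper connected subgroup. If the first is unchanged, then the subgroup is parabolic, so the second decreases. This is the whole of the upper bound, and it is the new point of this note. For the lower bound we use a chain through a Borel subgroup, as in \cite{BLS} and \cite{ST}.

The same method gives the following, which for simple groups is \cite[Corollary 2]{BLS}.

\begin{corol}\label{c:par}
Suppose $G \ne 1$ is semisimple of rank $r$, with Borel subgroup $B$. Then $l(G) = \dim B + r$, and in any chain \eqref{e:chain} of this length, $G_1$ is a maximal parabolic subgroup of $G$.
\end{corol}

Finally, we recover \cite[Theorem 3]{BLS}, which compares length with dimension. Here $R(G)$ denotes the soluble radical.

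\begin{corol}\label{c:dim}
If $G \ne 1$, then $\frac{1}{2}\dim G < l(G) \leqs \dim G$. The upper bound is attained precisely when every simple factor of $G/R(G)$ has type $A_1$.
\end{corol}

The paper \cite{BLS} also studies shortest unrefinable chains, which we do not consider here.

\section{Preliminaries}\label{s:prel}

The rank of an algebraic group is the dimension of a maximal torus, and the semisimple rank of a reductive group is the rank of its derived subgroup. Theorem \ref{t:main} will be deduced from the following textbook facts.

\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(F1)] Every connected soluble subgroup of $G$ lies in a Borel subgroup. The Borel subgroups are conjugate, as are the maximal tori, and both classes of subgroups are preserved by surjective homomorphisms \cite[21.3]{H}.
\item[(F2)] A connected soluble subgroup of ${\rm GL}_n(K)$ is conjugate to a group of upper triangular matrices (the Lie--Kolchin theorem \cite[17.6]{H}).
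\item[(F3)] Suppose $G$ is reductive, with Borel subgroup $B$ and corresponding set of simple roots $\Delta$. There is an inclusion-preserving bijection $I \mapsto P_I$ from the subsets of $\Delta$ to the subgroups of $G$ containing $B$. Each $P_I$ is connected, and $P_I/R_u(P_I)$ has semisimple rank $|I|$ \cite[12.1, 12.2]{MT}.
\end{itemize}

Let $B$ be a Borel subgroup of $G$ and define
\[
b(G) = \dim B, \qquad r(G) = \rank G', \qquad f(G) = b(G)+r(G).
\]
If $U$ is a connected unipotent normal subgroup of $G$, then $U \leqs B$, and $G'$ maps onto $(G/U)'$ with unipotent kernel. So (F1) gives
\begin{equation}\label{e:quot}
b(G) = \dim U + b(G/U), \qquad r(G) = r(G/U).
\end{equation}
Taking $U = R_u(G)$, we see that Theorem \ref{t:main} asserts that $l(G) = f(G)$.

By taking preimages from $\bar G$ and using \eqref{e:quot}, we can also drop the hypothesis in (F3) that $G$ is reductive. That is, if $\Delta$ is the set of simple roots of $\bar G$, then the subgroups of $G$ containing $B$ are connected subgroups $P_I$, indexed in an inclusion-preserving way by the subsets $I \subseteq \Delta$, and
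\begin{equation}\label{e:par}
P_{\emptyset} = B, \qquad P_{\Delta} = G, \qquad r(P_I) = |I|.
\end{equation}

The next lemma is well known, but we include a proof.

\begin{lem}\label{l:sol}
A nontrivial connected soluble group $S$ has a connected subgroup of codimension $1$.
\end{lem}

\begin{proof}
By (F2), we may assume $S$ consists of upper triangular matrices. Choose $i \leqs j$, with $j-i$ minimal, such that the entry $\phi(x) = x_{ij}$ is nonconstant on $S$. If $i=j$, then $\phi$ is a homomorphism to $K^{\times}$. If $i<j$, then the entries nearer to the diagonal agree with those of the identity matrix, so $(xy)_{ij} = x_{ij}+y_{ij}$ and $\phi$ is a homomorphism to $(K,+)$. In both cases the image is connected and nontrivial, so $(\ker \phi)^0$ has codimension $1$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

Let $H$ be a proper connected subgroup of $G$. Take a Borel subgroup $B_H$ of $H$ and a Borel subgroup $B$ of $G$ containing it. Since $B_H \leqs B$ and $H' \leqs G'$, we have
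\begin{equation}\label{e:mono}
b(H) \leqs b(G), \qquad r(H) \leqs r(G).
\end{equation}
If $b(H) = b(G)$, then $B = B_H \leqs H$, so $H = P_I$ with $I \ne \Delta$, and \eqref{e:par} gives $r(H)<r(G)$. Hence $f(H)<f(G)$ in all cases. Applying this to each step of a chain \eqref{e:chain}, we get $t \leqs f(G)$. Therefore $l(G) \leqs f(G)$.

Conversely, by removing the elements of $\Delta$ one at a time, we descend from $G = P_{\Delta}$ to $B = P_{\emptyset}$ in $r(G)$ steps. Lemma \ref{l:sol} then takes us from $B$ to $1$ in $b(G)$ steps. Thus $l(G) \geqs f(G)$ and the theorem is proved. \qed

\subsection{Proof of Corollary \ref{c:par}}

The formula is a special case of Theorem \ref{t:main}. Consider a chain \eqref{e:chain} of length $l(G)$ and set $M = G_1$. Then $M$ is a maximal connected subgroup and $l(M) = l(G)-1$, so $f(M) = f(G)-1$. If $b(M) = b(G)$, then $M$ contains a Borel subgroup of $G$ and we are done. In view of \eqref{e:mono}, it remains to rule out the case
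\[
b(M) = b(G)-1, \qquad r(M) = r(G) = \rank G.
\]
Here $M'$ contains a maximal torus $T$ of $G$. Let $\Phi$ be the root system of $G$ with respect to $T$.

First we show that $Q = R_u(M)$ is trivial. The connected soluble group $QT$ lies in a Borel subgroup of $G$, so the weights of $T$ on $\Lie(Q)$ are positive roots for a suitable ordering of $\Phi$. Their sum is the restriction to $T$ of the determinant of $M$ acting on $\Lie(Q)$. This character is trivial on $M'$, and hence on $T$. A nonempty sum of positive roots is nonzero, so $Q=1$.

Thus $M$ is reductive. Its root system $\Psi$ is contained in $\Phi$, and it has the same span since $r(M) = r(G)$. Now $b(G) = \dim T + \frac{1}{2}|\Phi|$ and $b(M) = \dim T + \frac{1}{2}|\Psi|$, so $\Phi \setminus \Psi = \{\pm\alpha\}$ for some root $\alpha$. Choose $\beta \in \Psi$ not orthogonal to $\alpha$. The reflection $s_{\beta}$ is induced by an element of $N_M(T)$, so it preserves both $\Phi$ and $\Psi$, and therefore $\{\pm \alpha\}$. It does not fix $\alpha$, so $s_{\beta}(\alpha) = -\alpha$ and $\beta$ is a multiple of $\alpha$. Since $\Phi$ is reduced, we get $\beta = \pm\alpha \notin \Psi$, a contradiction. \qed

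\subsection{Proof of Corollary \ref{c:dim}}

Set $u = \dim R_u(G)$, and suppose $\bar G$ has rank $n$, semisimple rank $r$ and $N$ positive roots. Then $\dim G = u+n+2N$, while $l(G) = u+n+N+r$ by Theorem \ref{t:main}. Hence
\[
2l(G) - \dim G = u+n+2r, \qquad \dim G - l(G) = N-r.
\]
The first quantity is positive because $G \ne 1$. The second is nonnegative, and it vanishes if and only if every positive root is simple, that is, if and only if every irreducible component of the root system has type $A_1$. \qed

\end{document}
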